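\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[a4paper,total={16cm,23.5cm},top=3cm,left=2.5cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\im}{im}
\newcommand{\C}{\mathfrak{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\dm}{\preccurlyeq}

\begin{document}
\title[Bilinear maps, groups, and rings]{Bilinear maps, groups, and rings definable in $\omega$-categorical structures}
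\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bilinear map $V\times U\to W$ between infinite abelian groups cannot be defined in an $\omega$-categorical structure unless some non-zero element has an infinite annihilator. No tameness assumption is made on the structure. The main tool is a real-valued dimension on definable sets, defined using algebraic closure alone. We deduce that an $\omega$-categorical bilinear map is virtually almost trivial if and only if its annihilators satisfy the descending chain condition up to finite index.

It follows that every $\omega$-categorical group with a simple theory is finite-by-abelian-by-finite, and that every such ring is finite-by-null-by-finite. This removes the rank assumption from a theorem of Evans and Wagner, and it contains the Baur--Cherlin--Macintyre conjecture on stable groups as a special case. The conclusion holds more generally in NTP$_2$ theories without the strict order property. In an $\omega$-categorical NSOP$_1$ theory, it fails for a group exactly when the group has an infinite chain of centralisers with infinite successive indices.
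\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This paper is motivated by two related problems.

The first is to find out how far from abelian a bilinear map can make a definable group. Dobrowolski \cite{Do} solved it for the theory $T_\infty$ of infinite-dimensional vector spaces with a nondegenerate form over an algebraically closed field. He constructed a dimension on definable sets, and used it to show that definable groups are (algebraic-by-abelian)-by-algebraic. The Heisenberg group of the form shows that the bottom layer is needed. Over a finite field the corresponding structure is $\omega$-categorical, and `algebraic' becomes `finite'. In this form the conclusion is known for several classes of $\omega$-categorical theories.

\begin{fact}\label{fact_known}
Let $G$ be a group definable in an $\omega$-categorical theory $T$.\\
(1) If $T$ is superstable, then $G$ is abelian-by-finite \cite{BCM}.\\
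(2) If $T$ is supersimple \cite{EW}, has finite burden \cite{DW}, or is finite-dimensional \cite{In}, then $G$ is finite-by-abelian-by-finite.
\end{fact}

There are parallel results for rings \cite{BCM,KW,DW,In}. Each of these theorems assumes that the theory comes with a rank of some kind. Without a rank one has the following theorem of Macpherson, which extends results on stable groups from \cite{Fe,BCM}.

\begin{fact}[{\cite[Theorem 1.2]{Ma}}]\label{fact_mac}
An $\omega$-categorical group without the strict order property is nilpotent-by-finite.
\end{fact}

The gap between Facts \ref{fact_known} and \ref{fact_mac} is a problem about bilinear maps, namely the commutator maps of nilpotent groups. For stable theories it goes back to Baur, Cherlin and Macintyre \cite{BCM}. The conjecture there is that $\omega$-categorical stable groups are abelian-by-finite, and the corresponding rings are expected to be null-by-finite; see \cite{DK,MT} for the history, and \cite{Ba} for a study of the bilinear maps involved.

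The second problem concerns the boundary between simple and NSOP$_1$ theories. The Heisenberg group in $T_\infty$ has an infinite descending chain of centralisers, each of infinite index in the previous one, and this is impossible in a simple theory. The generic nilpotent group of class $2$ and odd prime exponent has such a chain too. It is $\omega$-categorical and NSOP$_1$ \cite{DMRS}, and it is not finite-by-abelian-by-finite. One would like to know whether such chains are the only obstruction.

In this paper we show that they are. Our main result holds in all $\omega$-categorical theories: \emph{if $V\times U\to W$ is a definable bilinear map with $V$ and $U$ infinite, then some non-zero element of $V$ or $U$ has an infinite annihilator} (Theorem \ref{thm_main}). From it we deduce that the virtually almost trivial bilinear maps are exactly those which satisfy a chain condition on annihilators (Theorem \ref{thm_chain}). Similarly, an $\omega$-categorical group without the strict order property is finite-by-abelian-by-finite if and only if it satisfies a chain condition on centralisers (Theorem \ref{thm_gps}). In particular, \emph{all groups definable in an $\omega$-categorical simple theory are finite-by-abelian-by-finite, and all rings are finite-by-null-by-finite} (Theorem \ref{thm_simple}). The same holds in NTP$_2$ theories without the strict order property. Simplicity cannot be weakened to NSOP$_1$, by the example above.

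As in \cite{Do}, we have to construct the dimension that we use. Ours measures how much a long tuple from a definable set can be compressed, when decompression is done by algebraic closure. Suppose that all annihilators of non-zero elements are finite. We show that $O(h^3)$ well-chosen elements of any infinite definable subgroup of $V$ suffice to define a subgroup of $U$ of dimension between $2^{-2h}$ and $2^{-h}$. Alternating between $V$ and $U$, we obtain a sequence of subgroups whose dimensions fall much faster than the number of their parameters grows. We then use the bilinear map to code arbitrarily many of these parameters by a tuple of fixed length. This contradicts the Ryll-Nardzewski theorem.

Some ingredients are borrowed. The passage from groups to bilinear maps and the use of finite fields of definable endomorphisms follow the tradition of \cite{BCM,EW,DW}. The coding is a definable form of the universal hashing of Carter and Wegman \cite{CW}. The sources of the combinatorial lemmas are indicated where they are stated.

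In Section \ref{sec_prel} we collect preliminaries. In Section \ref{sec_dim} we define the dimension, and in Section \ref{sec_code} we give the coding argument. In Section \ref{sec_irr} we attach finite-dimensional representations to definable subgroups, and we reduce to the case where $V$ and $U$ both have positive dimension. Section \ref{sec_window} constructs subgroups of prescribed dimension. The results on bilinear maps are proved in Section \ref{sec_bil}, and those on groups and rings in Section \ref{sec_gps}. No stability theory is used before Section \ref{sec_gps}.

\section{Preliminaries}\label{sec_prel}

\subsection{$\omega$-categoricity}
Throughout, $T$ is a countable complete $\omega$-categorical theory with monster model $\C$. We work in $\C^{eq}$, so quotients of definable groups are definable. `Definable' allows parameters. Naming finitely many parameters preserves $\omega$-categoricity. We use the following consequences of the Ryll-Nardzewski theorem without further mention.

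\begin{fact}
Let $A$ be a finite set of parameters.\\
(1) Every $\Aut(\C/A)$-invariant subset of a sort is $A$-definable.\\
(2) For sorts $S$ and $S'$, the number of $Aa$-definable subsets of $S$ and the size of $S\cap\acl(Aa)$ are bounded by a finite number independent of $a\in S'$.\\
(3) Definable groups have finite exponent. The subgroup generated by an $A$-definable set is $A$-definable, and it is generated in boundedly many steps.
\end{fact}

\subsection{Bilinear maps}
By a \emph{bilinear map} we mean a bi-additive map $B:V\times U\to W$ of abelian groups. We write $xu$ or $ux$ for $B(x,u)$. For $X\subseteq V$ and $Y\subseteq U$, we write $XY$ for the subgroup generated by the products $xy$. For $F\subseteq U$, the \emph{annihilator} $F^\perp$ is $\{x\in V:xF=0\}$, and similarly for $F\subseteq V$. Put
$$U^*=\{u\in U: Vu\mbox{ is finite}\},\qquad V^*=\{x\in V: xU\mbox{ is finite}\}.$$

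\begin{definition}
(1) $B$ is \emph{almost nonsingular} if $V$ and $U$ are infinite and every non-zero element of $V$ or $U$ has a finite annihilator.\\
(2) $B$ is \emph{virtually almost trivial} if $V_0U_0$ is finite for some subgroups $V_0\leq V$ and $U_0\leq U$ of finite index.\\
(3) $B$ satisfies the \emph{chain condition} if there is no sequence $F_0\subseteq F_1\subseteq\dots$ of finite subsets of $U$, or of $V$, such that $[F_i^\perp:F_{i+1}^\perp]$ is infinite for all $i$.
\end{definition}

The next lemma is a one-sided version of Neumann's theorem on groups with bounded conjugacy classes \cite{Ne}.

\begin{lemma}\label{neumann}
Let $B$ be definable. There are a definable subgroup $V_0\leq V$ of finite index and a finite $W_0\leq W$ with $V_0U^*\leq W_0$. Hence $B$ is virtually almost trivial iff $[U:U^*]$ is finite, iff $[V:V^*]$ is finite.
\end{lemma}
\begin{proof}
The subgroup $U^*$ is definable, and there is $n$ with $|Vu|\leq n$ for all $u\in U^*$. So assume $U=U^*$, and argue by induction on $n$. If $B\neq0$, choose $u_0$ with $W_1:=Vu_0\neq 0$, and put $V_1=u_0^\perp$. For $u\in U$ let $J=V_1u=V_1(u+u_0)$. If $|J|=n$, then $J=Vu=V(u+u_0)$, so $W_1\leq J$. Thus in all cases the image of $J$ in $W/W_1$ has fewer than $n$ elements, and the inductive hypothesis applies to $V_1\times U\to W/W_1$.

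For the last assertion, note that if $V_0U_0$ is finite and $[V:V_0]$ is finite, then $U_0\leq U^*$.
\end{proof}

\begin{remark}\label{red_p}
Let $B$ be definable and almost nonsingular. Then so is its restriction to any pair of infinite definable subgroups. As $V$ has finite exponent, its $p$-torsion subgroup $V[p]$ is infinite for some prime $p$. This subgroup annihilates $pU$, so $pU=0$. Thus, if a definable almost nonsingular map exists, then there is one for which $V$ and $U$ are $\F_p$-vector spaces and $W=VU$.
\end{remark}

\subsection{Three combinatorial lemmas}
Let $k$ be the algebraic closure of $\F_p$. We write $\dim_k$ for linear dimension, and all logarithms are to base $2$.

\begin{lemma}\label{hj}
For all $d,d',c\geq 1$ there is $D$ with the following property. For every $c$-colouring of $\Hom(\F_p^d,\F_p^D)$ there are an injective linear map $\iota:\F_p^d\to\F_p^D$ and a $d'$-dimensional subspace $Q\leq \F_p^D$ with $Q\cap\im\iota=0$, such that all maps $\iota+\psi$ with $\psi\in\Hom(\F_p^d,Q)$ have the same colour.
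\end{lemma}
\begin{proof}
A linear map $f:\F_p^d\to\F_p^N$ is a word of length $N$ whose letters are linear functionals. Give it the colour of $(\mathrm{id},f):\F_p^d\to\F_p^{d+N}$. For large $N$, the multidimensional Hales--Jewett theorem \cite{GRS} gives a word $f$ and $d'$ disjoint non-empty sets of positions, such that every substitution of one letter for each set gives the same colour. Take $f$ to be $0$ in these positions, put $\iota=(\mathrm{id},f)$, and let $Q$ be spanned by the characteristic vectors of the $d'$ sets.
\end{proof}

The second lemma is a weak form of the shrunk subspace criterion of Fortin and Reutenauer \cite{FR}. The proof iterates an argument of Flanders \cite{Fl}.

\begin{lemma}\label{shrunk}
Let $E\neq0$ and $E'$ be finite-dimensional $k$-spaces, and let $\mathcal B$ be a subspace of $\Hom(E,E')$. Let $m>\log\dim_kE$ and $l\geq1$. If no $m\times l$ matrix over $\mathcal B$ is injective on $E^l$, then there is a non-zero $E_0\leq E$ with $\dim_k\mathcal BE_0\leq 2l\dim_kE_0$.
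\end{lemma}
\begin{proof}
We use induction on $m$. Let $\Phi:E^l\to E'$ have maximal rank among the rows of length $l$ over $\mathcal B$. Let $E_1\neq0$ be the span of the coordinates of all vectors in $\ker\Phi$. Every row $\Psi$ maps $\ker\Phi$ into $\im\Phi$, since otherwise $\Phi+t\Psi$ would have larger rank for almost all $t\in k$. Hence $\mathcal BE_1\leq\im\Phi$, and $\dim_k\mathcal BE_1\leq l\dim_kE$.

If $2\dim_kE_1\geq\dim_kE$, take $E_0=E_1$. Otherwise $m-1>\log\dim_kE_1$. No $(m-1)\times l$ matrix is injective on $E_1^l$, as adding the row $\Phi$ would make it injective on $E^l$. So the inductive hypothesis applies to $E_1$.
\end{proof}

The third lemma combines passage to leading terms with the edge-isoperimetric inequality for grids. We write $E[\bar t]$ for $E\otimes_kk[t_1,\dots,t_n]$.

\begin{lemma}\label{expand}
Let $x_1,\dots,x_n,v:E\to E'$ be $k$-linear maps, with $v$ injective. Let $Y\leq E[\bar t]$ be a non-zero $k$-subspace with $\dim_kY\leq L$, and put $Y'=\sum_i(x_i+t_iv)Y$. If $\dim_kY'\leq\alpha\dim_kY$, then
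$$n\leq 2(1+\alpha)\log((1+\alpha)L).$$
\end{lemma}
\begin{proof}
Fix a monomial order. For a monomial $\mu$, let $Y_\mu\leq E$ consist of $0$ and the leading coefficients of the elements of $Y$ with leading monomial $\mu$. Define $Y'_\mu$ in the same way. Then $\dim_kY=\sum_\mu\dim_kY_\mu$, and likewise for $Y'$. As $v$ is injective, $vY_\mu\leq Y'_{t_i\mu}$ has the same dimension as $Y_\mu$.

For $s\geq1$ put $A_s=\{\mu:\dim_kY_\mu\geq s\}$ and $A_s^+=\bigcup_it_iA_s$. Then $\dim_kY=\sum_s|A_s|$ and $\dim_kY'\geq\sum_s|A_s^+|$. So for some $s$ we have $1\leq|A_s|\leq L$ and $|A_s^+|\leq\alpha|A_s|$.

View $\Gamma=A_s\cup A_s^+$ as an induced subgraph of the grid $\mathbb N^n$. It has at least $n|A_s|$ edges. Consider a non-empty $\Gamma'\subseteq\Gamma$. By repeatedly choosing a non-constant coordinate and keeping only its rarest value, we find a vertex of $\Gamma'$ which is distinguished from all the others by at most $\log|\Gamma|$ coordinates. This vertex has at most $2\log|\Gamma|$ neighbours in $\Gamma'$. Removing vertices one at a time, we get $n|A_s|\leq2|\Gamma|\log|\Gamma|$. Since $|\Gamma|\leq(1+\alpha)|A_s|$, the lemma follows.
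\end{proof}

\section{Dimension on definable sets}\label{sec_dim}

\begin{definition}
Let $X$ and $Y$ be definable sets. We say that $X$ is \emph{dominated} by $Y$, and write $X\dm Y$, if there is a finite tuple $c$ such that every element of $X$ belongs to $\acl(c,y)$ for some $y\in Y$.
\end{definition}

Domination is transitive and compatible with products. We have $X\dm Y$ whenever there is a definable finite-to-one map $X\to Y$, or $X$ is a definable image of a subset of $Y$. By convention $Y^0$ is a point.

\begin{definition}
Fix an infinite definable set $W$. If $X$ is dominated by a power of $W$, put
$$\dim X=\inf\{m/n: n\geq1,\ X^n\dm W^m\}.$$
\end{definition}

\begin{lemma}\label{dim_basic}
(1) $\dim W=1$, and finite sets have dimension $0$.\\
(2) If $X\dm Y$, then $\dim X\leq\dim Y$.\\
(3) $\dim(X\times Y)\leq\dim X+\dim Y$, and $\dim X^q=q\dim X$.\\
(4) $\dim(X\cup Y)=\max(\dim X,\dim Y)$.\\
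(5) $\dim$ is invariant under automorphisms of $\C$ which preserve $W$.
\end{lemma}
\begin{proof}
For (1), suppose that $c$ witnesses $W^n\dm W^m$, where $m<n$. Then every tuple from $W$ of length at least $n$ is algebraic over $c$ and a shorter tuple from $W$. Iterating, every finite subset of $W$ lies in $\acl(c,y)$ for some $y\in W^n$. This is impossible, as $|W\cap\acl(c,y)|$ is bounded.

For (4), suppose $X^a\dm W^b$ and $Y^a\dm W^b$. An $n$-tuple from $X\cup Y$ splits into at most $n/a+2$ blocks of length at most $a$, each lying in $X$ or in $Y$. So $\dim(X\cup Y)\leq b/a$. The remaining assertions are immediate.
\end{proof}

From here until the end of Section \ref{sec_window}, {\bf $B:V\times U\to W$ is a $\emptyset$-definable almost nonsingular bilinear map of $\F_p$-vector spaces with $W=VU$}, and dimension is computed with respect to $W$. All statements may be used with $V$ and $U$ interchanged.

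Multiplication by a non-zero element is finite-to-one, so $\dim V\leq1$ and $\dim U\leq1$. On the other hand, $W\dm(V\times U)^n$ for some $n$, so $\dim V+\dim U>0$.

\begin{definition}
$B$ is \emph{balanced} if both $\dim V$ and $\dim U$ are positive. In this case $\kappa$ denotes an integer with $\dim V\geq1/\kappa$ and $\dim U\geq1/\kappa$.
\end{definition}

Let $X_1,\dots,X_q$ be definable subgroups of $U$. Call $x\in V^q$ \emph{bad} for them if the map $(u_i)_i\mapsto\sum_ix_iu_i$ is not injective on $\prod_iX_i$. If $\sum_ix_iu_i=0$ and $u_j\neq0$, then $x_j$ is algebraic over the $u_i$ and the remaining $x_i$. Hence
\begin{equation}\label{eq_bad}
\{x\in V^q:x\mbox{ is bad}\}\dm V^{q-1}\times X_1\times\dots\times X_q.
\end{equation}
This gives two substitutes for additivity of dimension.

\begin{proposition}\label{fibres}
Assume that $B$ is balanced, and let $\delta>0$. Let $Z\subseteq Y\times U^r$ be definable. Suppose that for every $y\in Y$ the fibre $Z_y$ is contained in a coset of $X_y^r$, for some definable $X_y\leq U$ with $\dim X_y\leq\delta$. Then
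$$\dim Z\leq\dim Y+2\kappa r\delta.$$
\end{proposition}
\begin{proof}
Adding one coordinate at a time, we may assume $r=1$. If $2\kappa\delta>1$, we use $\dim U\leq1$. Otherwise let $q$ be the largest integer with $q\delta<1/\kappa$; then $1/q\leq2\kappa\delta$.

Consider any $(y_{ij},u_{ij})\in Z$, for $1\leq i\leq q$ and $1\leq j\leq n$. By (\ref{eq_bad}), for each $j$ the tuples which are bad for $X_{y_{1j}},\dots,X_{y_{qj}}$ form a set of dimension at most $(q-1)\dim V+q\delta<\dim V^q$. By Lemma \ref{dim_basic}(4), some $x\in V^q$ is not bad for any $j$. Put $w_j=\sum_ix_iu_{ij}$. Then $(u_{ij})$ is the only tuple with $u_{ij}\in Z_{y_{ij}}$ which satisfies these equations. Thus
$$Z^{qn}\dm Y^{qn}\times V^q\times W^n.$$
Taking dimensions and letting $n\to\infty$, we get $\dim Z\leq\dim Y+1/q$.
\end{proof}

\begin{proposition}\label{products}
Assume that $B$ is balanced, and let $q\geq1$ be an integer. If $X_1,\dots,X_n$ are definable subgroups of $U$ of dimension greater than $1/q$, then $\dim\prod_iX_i\geq n/(\kappa q)$.
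\end{proposition}
\begin{proof}
There is no definable injection $X_i^q\to W$, so every $x\in V^q$ is bad for $q$ copies of $X_i$. By (\ref{eq_bad}), $V^q\dm V^{q-1}\times X_i^q$. Taking the product over $i$, we get
$$nq\dim V\leq n(q-1)\dim V+q\dim\prod_iX_i.\qedhere$$
\end{proof}

\section{Coding by a tuple of fixed length}\label{sec_code}

\begin{definition}\label{def_tower}
A \emph{tower} is a sequence $(X_j,s_j)_{j<\omega}$ with the following properties.\\
(1) The $X_j$ are subgroups alternately of $V$ and of $U$ (starting with either), and infinitely many of them are distinct.\\
(2) $s_j\in X_j^{r_j}$, where $1\leq r_{j+1}\leq cr_j$ for an integer $c$ independent of $j$.\\
(3) $X_j$ is definable over $s_0,\dots,s_{j-1}$.

For $j\leq n$, let $Z_{j,n}$ be the set of all tuples $(\sigma(s_i),y_i)_{j<i\leq n}$, where $\sigma\in\Aut(\C/s_0\dots s_j)$ and $y_i\in\sigma(X_i)^{r_i}$. This set is invariant, hence definable, over $s_0,\dots,s_j$. The tower is \emph{thin} if, for all $j<n$, the set $X_j^{r_j}$ is not dominated by $X_j^{r_j-1}\times Z_{j,n}^2$.
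\end{definition}

\begin{proposition}\label{no_tower}
There is no thin tower.
\end{proposition}
\begin{proof}
Suppose there is one, and fix $n$. We will choose tuples $y_j\in X_j^{r_j}$ for $j\leq n$. The pair $b_{j+1}=(s_{j+1},y_{j+1})$ has at most $2cr_j$ entries. Padding with zeros, we arrange them in a $2c\times r_j$ matrix. Multiplying this matrix by the column $y_j$ using $B$ gives an element $b_{j+1}\cdot y_j\in W^{2c}$.

For $j<n$, $y\in X_j^{r_j}$, and $z=(b'_i)_{j<i\leq n}\in Z_{j,n}$ with $b_i'=(s_i',y_i')$, put
$$\Theta_j(y,z)=b'_{j+1}\cdot y+\sum_{j<i<n}b'_{i+1}\cdot y'_i.$$
Call $y$ \emph{ambiguous} if $\Theta_j(y,z)=\Theta_j(y,\tilde z)$ for some $z,\tilde z\in Z_{j,n}$ whose first blocks differ. In that case the difference of the first blocks has a non-zero entry, whose annihilator is finite. So the corresponding coordinate of $y$ is algebraic over $z$, $\tilde z$ and the other coordinates of $y$. Hence the set of ambiguous tuples is dominated by $X_j^{r_j-1}\times Z_{j,n}^2$. By thinness, for each $j<n$ we can choose $y_j$ which is not ambiguous. Choose $y_n$ arbitrarily, and put $b_0=(s_0,y_0)$ and
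$$w=\sum_{i<n}b_{i+1}\cdot y_i\in W^{2c}.$$

Let $\sigma$ be an automorphism fixing $b_0$ and $w$. We show by induction that it fixes all $b_j$. Suppose it fixes $b_0,\dots,b_j$, where $j<n$, and put $z=(b_i)_{j<i\leq n}$. Both $z$ and $\sigma(z)$ lie in $Z_{j,n}$. In the equation $w=\sigma(w)$ the terms with $i<j$ cancel, leaving $\Theta_j(y_j,z)=\Theta_j(y_j,\sigma(z))$. As $y_j$ is not ambiguous, $\sigma(b_{j+1})=b_{j+1}$.

Thus $X_0,\dots,X_n$ are all definable over $(b_0,w)\in X_0^{2r_0}\times W^{2c}$. The number of subsets of $V$ or $U$ definable over such a tuple is bounded independently of $n$. This contradicts Definition \ref{def_tower}(1).
\end{proof}

\section{Irreducible subgroups and balanced maps}\label{sec_irr}

Fix a finite set $A$ of parameters and a finite subspace $P\leq V$. By `$P$-definable' we mean definable over $A\cup P$. The $P$-definable $\F_p$-vector spaces, with the $P$-definable linear maps, form an abelian category. All its sets of morphisms $\Hom_P(G,G')$ are finite, and each object has finitely many subobjects. We call a minimal non-zero subobject an \emph{irreducible} subgroup. If $M$ is irreducible, then $\End(M):=\Hom_P(M,M)$ is a finite division ring, hence a finite field.

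Let $N\leq U$ be $P$-definable, and put $\bar U=U/N$ and $\bar W=W/PN$. Every $x\in P$ induces a $P$-definable map $\bar U\to\bar W$.

\begin{definition}
A \emph{point} is a pair $\xi=(M,\tau)$, where $M\leq\bar U$ is irreducible and $\tau:\End(M)\to k$ is a field embedding. For a $P$-definable space $G$ we put
$$T_\xi(G)=\Hom_P(M,G)\otimes_{\End(M),\tau}k,\qquad\mbox{and}\qquad E_\xi=T_\xi(\bar U).$$
\end{definition}

The functor $T_\xi$ is additive and preserves injections. So $P\otimes k$ acts by $k$-linear maps $E_\xi\to T_\xi(\bar W)$. If $f_1,\dots,f_a$ is a basis of $\Hom_P(M,\bar U)$ over $\End(M)$, then $a=\dim_kE_\xi$, and the map $(f_1,\dots,f_a):M^a\to\bar U$ is injective. We also have
$$\Hom_P(M,\bar U)\otimes_{\F_p}k=\bigoplus_\tau E_{(M,\tau)}.$$
The summands are permuted transitively by $\Aut(k)$, compatibly with the action of $P$.

\begin{lemma}\label{glue}
Suppose that for every point $\xi$ some $m\times l$ matrix over $P\otimes k$ is injective on $E_\xi^l$. Then for some $g\geq1$ there is a definable linear map $U^{lg}\to W^{mg}$ whose kernel is contained in $N^{lg}$.
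\end{lemma}
\begin{proof}
There are finitely many points, and injectivity is a Zariski open condition. So a single matrix $\Phi$ works for all of them. Its entries lie in $P\otimes k_0$ for a finite field $k_0$, say of degree $g$ over $\F_p$. It defines a map $(U\otimes k_0)^l\to(W\otimes k_0)^m$, and it suffices to show that the induced map $(\bar U\otimes k_0)^l\to(\bar W\otimes k_0)^m$ is injective.

Otherwise its kernel contains an irreducible subgroup, which is isomorphic to some irreducible $M\leq\bar U$. Then $\Phi$ is not injective on $(\Hom_P(M,\bar U)\otimes k_0)^l$. Hence it is not injective on $E_{(M,\tau)}^l$ for some $\tau$, a contradiction.
\end{proof}

\begin{lemma}\label{descent}
If $\dim U>0$, then for some $u\in U$ the subgroup $U\cap\acl(A,u,V)$ is infinite. This subgroup is definable over $Au$, and is dominated by a power of $V$.
\end{lemma}
\begin{proof}
The second assertion holds because the subgroup is invariant over $Au$, and so is a finite union of complete types over $Au$.

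Suppose all these subgroups are finite. Then their sizes are at most $p^a$ for some $a$. Choose $l>1/\dim U$, and take $P$ with $|P|>p^{a(l+1)}$. Let $N$ be the largest finite $P$-definable subgroup of $U$. For non-zero $x\in P$, the preimage of $PN$ under $x$ is finite, so $x$ is injective on $\bar U$.

Let $M\leq\bar U$ be irreducible, and put $E=\Hom_P(M,\bar U)$. Choose $u\in U$ whose image $\bar u$ is a non-zero element of $M$. The elements $f(\bar u)$ for $f\in E$ are distinct, and their preimages lie in $\acl(A,u,V)$. So $|E|\leq p^a$.

We choose $x_1,\dots,x_l\in P$ such that $(f_i)_i\mapsto\sum_ix_if_i$ is injective on $E^l$. Given $x_1,\dots,x_{j-1}$, put $J=\sum_{i<j}x_iE$, so that $|J|\leq p^{al}$. For non-zero $f\in E$ the map $x\mapsto xf$ is injective on $P$. Hence at most $p^{a+al}$ elements $x$ satisfy $xf\in J$ for some $f\neq0$, and any other element can serve as $x_j$.

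This row is injective on $E_{(M,\tau)}^l$ for every $\tau$. As $M$ was arbitrary and $N$ is finite, Lemma \ref{glue} gives $U^{lg}\dm W^g$ for some $g$. So $l\dim U\leq1$, a contradiction.
\end{proof}

\begin{proposition}\label{balanced}
There are infinite definable subgroups $V'\leq V$ and $U'\leq U$ such that the restriction $V'\times U'\to V'U'$ of $B$ is balanced.
\end{proposition}
\begin{proof}
Suppose not. We build a thin tower with all $r_j=1$. We write $\dim_j$ for dimension with respect to $X_jX_{j+1}$, and we arrange that
\begin{equation}\label{eq_unbal}
\dim_jX_{j+1}=0<\dim_jX_j,
\end{equation}
with $X_j$ and $X_{j+1}$ infinite and definable over $s_0,\dots,s_{j-1}$. Let $X_0,X_1$ be $U$ and $V$, in the order for which (\ref{eq_unbal}) holds.

Given $X_j$ and $X_{j+1}$, apply Lemma \ref{descent} to the restriction of $B$ to this pair, with $s_0,\dots,s_{j-1}$ named. We get $s_j\in X_j$ and an infinite subgroup $X_{j+2}\leq X_j$ which is definable over $s_0,\dots,s_j$ and dominated by a power of $X_{j+1}$. Then $X_{j+1}X_{j+2}$ is also dominated by a power of $X_{j+1}$, so $\dim_{j+1}X_{j+1}>0$. As the new pair is not balanced, (\ref{eq_unbal}) holds for $j+1$.

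We have $\dim_jX_{j+2}=0$, so $X_{j+2}$ is a proper subgroup of $X_j$. Thus we have a tower. All entries of tuples in $Z_{j,n}$ lie in $X_{j+1}$ or $X_{j+2}$, because these groups contain all later ones and are definable over $s_0,\dots,s_j$. So $\dim_jZ_{j,n}^2=0<\dim_jX_j$, and the tower is thin. This contradicts Proposition \ref{no_tower}.
\end{proof}

\section{Subgroups of prescribed dimension}\label{sec_window}

In this section $B$ is balanced. We prove the following proposition. It is essential that its constants do not depend on $A$ or $X$.

\begin{proposition}\label{window}
There are integers $C$ and $h^*$, depending only on $\kappa$ and $p$, with the following property. Let $h\geq h^*$ be an integer, $A$ a finite set, and $X\leq V$ an infinite $A$-definable subgroup. Then there are $s\in X^{Ch^3}$ and an $As$-definable subgroup $X'\leq U$ with
$$2^{-2h}<\dim X'\leq2^{-h}.$$
\end{proposition}

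\begin{proof}
Put $\delta=2^{-h}$, $\epsilon=\delta^2$, and
$$L=2\kappa/\delta,\qquad m=\lfloor\log L\rfloor+1,\qquad l=2\kappa m+1,\qquad\alpha=2l.$$
Let $n$ and $e$ be the least integers with
\begin{equation}\label{eq_ne}
n>2(1+\alpha)\log((1+\alpha)L)\qquad\mbox{and}\qquad p^e>L^4.
\end{equation}
Put $d=ne$ and $r=2d+1$. Then $n=O(h^2)$ and $e=O(h)$, so $r\leq Ch^3$ for a suitable $C$. We take $h$ so large that $r\epsilon\leq\delta$ and $4\kappa^2\epsilon\leq\delta$.

Call a subspace $P\leq X$ \emph{admissible} if $|P|\leq p^r$. If the proposition fails, then for every admissible $P$:
\begin{equation}\label{eq_gap}
\mbox{each $P$-definable subgroup of $U$ of dimension $\leq\delta$ has dimension $\leq\epsilon$.}
\end{equation}
We assume this and derive a contradiction.

The sum of two subgroups of dimension at most $\epsilon$ has dimension at most $2\epsilon\leq\delta$. So by (\ref{eq_gap}) there is a largest $P$-definable subgroup $N_P\leq U$ of dimension at most $\epsilon$, and it contains every $P$-definable subgroup of dimension at most $\delta$. Put $U_P=U/N_P$ and $W_P=W/PN_P$. By a \emph{point of $P$} we mean a point in the sense of Section \ref{sec_irr}, with $N=N_P$. All these notions are preserved by $\Aut(\C/A)$.

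\begin{claim}\label{cl_one}
Let $P$ be admissible.\\
(a) Every non-zero $x\in P$ is injective on $U_P$, hence on $E_\xi$ for every point $\xi$ of $P$.\\
(b) $U_P$ has at most $L$ isomorphism classes of irreducible subgroups, and $\dim_kE_\xi\leq L$ for every point $\xi$ of $P$.\\
(c) There is an irreducible $M\leq U_P$ such that, for every $\tau$, some non-zero $E_0\leq E_{(M,\tau)}$ satisfies $\dim_k(P\otimes k)E_0\leq\alpha\dim_kE_0$.
\end{claim}
\begin{proof}[Proof of the claim]
(a) The preimage of $PN_P$ under $x$ is dominated by $N_P^r$. So it has dimension at most $r\epsilon\leq\delta$, and is contained in $N_P$.

(b) It suffices to show that a direct sum of $q$ non-zero $P$-definable subgroups of $U_P$ has $q\leq L$. Their preimages $X_1,\dots,X_q$ in $U$ have dimension greater than $\delta$. The kernel of the sum map $\prod_iX_i\to U$ is contained in $N_P^q$. By Propositions \ref{products} and \ref{fibres},
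$$\frac{q\delta}{\kappa}\leq\dim\prod_iX_i\leq1+2\kappa q\epsilon\leq1+\frac{q\delta}{2\kappa}.$$
So $q\leq L$.

(c) Suppose the hypothesis of Lemma \ref{glue} holds for our $m$ and $l$. Applying Proposition \ref{fibres} to the graph of the resulting map, we get
$$\frac{lg}{\kappa}\leq\dim U^{lg}\leq mg+2\kappa lg\epsilon\leq mg+\frac{lg}{2\kappa},$$
contradicting $l>2\kappa m$. So for some point $\xi=(M,\tau)$, no $m\times l$ matrix over $P\otimes k$ is injective on $E_\xi^l$. By (b), Lemma \ref{shrunk} gives $E_0$ for this $\tau$. We get it for the other embeddings by applying $\Aut(k)$.
\end{proof}

Next we compare points of admissible subspaces $P\leq P'$. Let $N'=N_{P'}/N_P$ be the kernel of $U_P\to U_{P'}$. We have:
\begin{equation}\label{eq_negl}
\mbox{each $P'$-definable subgroup $H\leq U_P$ with $H\dm N_{P'}$ is contained in $N'$.}
\end{equation}
Indeed, by Proposition \ref{fibres} the preimage of $H$ in $U$ has dimension at most $\epsilon+2\kappa\epsilon\leq\delta$.

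Let $M\leq U_P$ be irreducible, and let $\bar M$ be its image in $U_{P'}$. The preimage of $M$ in $U$ has dimension greater than $\delta$, so $\bar M\neq0$. By (\ref{eq_negl}), every $f\in\Hom_P(M,U_P)$ maps $M\cap N'$ into $N'$, and so induces a map $\bar f:\bar M\to U_{P'}$. In particular, the field $\End(M)$ acts on $\bar M$. Hence it acts on $T_{\xi'}(\bar M)\leq E_{\xi'}$ for each point $\xi'$ of $P'$.

We say that $\xi'$ \emph{lies over} $(M,\tau)$ if $T_{\xi'}(\bar M)$ contains a non-zero vector on which $\End(M)$ acts through $\tau$. We say that an irreducible $M'\leq U_{P'}$ is \emph{above} $M$ if $\Hom_{P'}(M',\bar M)\neq0$. This depends only on the isomorphism class of $M'$, and some $M'$ is above $M$.

\begin{claim}\label{cl_two}
(a) If $M'$ is above $M$, then each point $(M',\tau')$ lies over $(M,\tau)$ for at least one and at most $L$ embeddings $\tau$.\\
(b) If $(M',\tau')$ lies over $(M,\tau)$ and $\rho\in\Aut(k)$, then $(M',\rho\tau')$ lies over $(M,\rho\tau)$.\\
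(c) If $\xi'$ lies over $\xi$, then there is an injective $k$-linear map $\phi:E_\xi\to E_{\xi'}$ such that $\sum_ix_if_i=0$ implies $\sum_ix_i\phi(f_i)=0$, for all $x_i\in P\otimes k$ and $f_i\in E_\xi$.\\
(d) Lying over is transitive.
\end{claim}
\begin{proof}[Proof of the claim]
(a) The space $T_{\xi'}(\bar M)$ is non-zero and has dimension at most $L$. It is a module over $\End(M)\otimes_{\F_p}k$, so it is the direct sum of its $\tau$-eigenspaces.

(b) Apply $1\otimes\rho$ to an eigenvector.

(c) Let $\xi=(M,\tau)$, and let $\theta\in T_{\xi'}(\bar M)$ be a non-zero $\tau$-eigenvector. Then
$$\phi(f\otimes c)=c\,T_{\xi'}(\bar f)(\theta)$$
is well defined. A map $\sum_ix_if_i:M\to W_P$, with $x_i\in P$ and $f_i\in\Hom_P(M,U_P)$, induces the map $\sum_ix_i\bar f_i:\bar M\to W_{P'}$. So the same formula defines a $k$-linear map $(P\otimes k)E_\xi\to T_{\xi'}(W_{P'})$ which sends $xf$ to $x\phi(f)$. Thus $\phi$ preserves relations.

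For injectivity, let $f_1,\dots,f_a$ be a basis of $\Hom_P(M,U_P)$ over $\End(M)$. The preimage of $N'$ under the injection $(f_1,\dots,f_a):M^a\to U_P$ is dominated by $N_{P'}$. By (\ref{eq_negl}), its coordinate projections are contained in $N'$. So $(\bar f_1,\dots,\bar f_a):\bar M^a\to U_{P'}$ is injective, and so is the induced map $T_{\xi'}(\bar M)^a\to E_{\xi'}$. The latter sends $(c_i\theta)_i$ to $\phi(\sum_if_i\otimes c_i)$.

(d) Suppose that $\xi''$, a point of $P''\geq P'$, lies over $\xi'$, and that $\xi'$ lies over $(M,\tau)$. Let $\tilde M$ be the image of $M$ in $U_{P''}$. By its definition, the injection $E_{\xi'}\to E_{\xi''}$ from (c) maps $T_{\xi'}(\bar M)$ into $T_{\xi''}(\tilde M)$ and commutes there with $\End(M)$. So it carries a non-zero $\tau$-eigenvector to another one.
\end{proof}

We now look for one representation which embeds in a fixed $E_\eta$ for many different values of the parameters. Ramsey theory alone gives this only up to Galois conjugation, and we have no bound on the size of the fields $\End(M)$. We therefore use a second tuple of parameters to control the conjugation. Put $P_0=\F_p^d$, and let $P_0^\vee$ be its dual.

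\begin{claim}\label{cl_three}
There are
\begin{itemize}
\item an injective linear map $j_0:P_0\to X$, and a point $\xi=(M,\tau)$ of $j_0(P_0)$ with $M$ as in Claim \ref{cl_one}(c);
\item an admissible subspace $P''$, a point $\eta$ of $P''$, a linear map $j:P_0\to P''$, and a non-zero $v\in P''$;
\item a set $\Xi\subseteq P_0^\vee$ with $|\Xi|\geq|P_0^\vee|/L^2$,
\end{itemize}
with the following property. For each $\chi\in\Xi$ there is an injective $k$-linear map $\phi:E_\xi\to E_\eta$ such that, for all $a_i\in P_0\otimes k$ and $f_i\in E_\xi$,
$$\sum_ij_0(a_i)f_i=0\quad\mbox{implies}\quad\sum_i\big(j(a_i)+\chi(a_i)v\big)\phi(f_i)=0.$$
\end{claim}
\begin{proof}[Proof of the claim]
We colour a linear map $\F_p^q\to X$ by the type over $A$ of the image of the standard basis. For each $q$ there are finitely many colours. Let $D$ be given by Lemma \ref{hj} for $d'=d$ and the number of colours of maps $P_0\to X$.

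First apply Lemma \ref{hj} with $(D,1)$ in place of $(d,d')$, inside the infinite-dimensional space $X$. We get a $D$-dimensional subspace $X_1\leq X$ and $v\in X\setminus X_1$ such that
\begin{equation}\label{eq_shear}
\mbox{for each $\psi\in X_1^\vee$, the map $x\mapsto x+\psi(x)v$ on $X_1$ extends to an element of $\Aut(\C/A)$.}
\end{equation}
Next apply Lemma \ref{hj} inside $X_1$, obtaining $\iota:P_0\to X_1$ and $Q\leq X_1$. Identify $P_0$ and $Q$ with the field of order $p^d$. For $a$ in this field, define $j_a:P_0\to X_1$ by $j_a(x)=\iota(x)+ax$, where $ax$ is taken in $Q$. These $p^d>L$ maps are injective and have the same colour, and their images intersect pairwise trivially. The subspaces
$$P'=\iota(P_0)+Q\qquad\mbox{and}\qquad P''=P'+\F_pv$$
are admissible.

Choose $M$ for $j_0(P_0)$ as in Claim \ref{cl_one}(c), and put $K=\End(M)$. For each $a$, choose $\sigma_a\in\Aut(\C/A)$ with $\sigma_aj_0=j_a$, and put $M_a=\sigma_a(M)$. We identify endomorphism fields along the automorphisms used, so that $\End(M_a)=K$.

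By Claim \ref{cl_one}(b) and the pigeonhole principle, there are $a\neq b$ and an irreducible $M'\leq U_{P'}$ which is above both $M_a$ and $M_b$. Fix a point $(M',\tau')$. It lies over $(M_a,\tau_a)$ and $(M_b,\tau_b)$ for some embeddings $\tau_a,\tau_b:K\to k$. Put $j=j_b$.

Let $\chi\in P_0^\vee$. The images of $j_a$ and $j_b$ intersect trivially, so (\ref{eq_shear}) gives $\gamma_\chi\in\Aut(\C/A)$ with
$$\gamma_\chi j_a=j_a,\qquad\gamma_\chi j_b=j+\chi v,\qquad\gamma_\chi(P')\leq P''.$$
This automorphism fixes $M_a$ setwise and fixes each of its endomorphisms. So the point $(\gamma_\chi M',\tau')$ of $\gamma_\chi(P')$ lies over $(M_a,\tau_a)$ and $(\gamma_\chi M_b,\tau_b)$.

Fix a list of at most $L$ points of $P''$, one for each isomorphism class of irreducible subgroups of $U_{P''}$. By Claim \ref{cl_two}(a), some point $\eta_\chi$ on the list lies over $(\gamma_\chi M',\rho_\chi\tau')$ for some $\rho_\chi\in\Aut(k)$. By Claim \ref{cl_two}(b) and (d), $\eta_\chi$ lies over both
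$$(M_a,\rho_\chi\tau_a)\qquad\mbox{and}\qquad(\gamma_\chi M_b,\rho_\chi\tau_b).$$
As $M_a$ does not depend on $\chi$, the pair $(\eta_\chi,\rho_\chi\tau_a)$ takes at most $L^2$ values, by Claim \ref{cl_two}(a). Since $K$ is a finite field, $\tau_a(K)=\tau_b(K)$, so $\rho_\chi\tau_a$ determines $\rho_\chi\tau_b$. Hence $(\eta_\chi,\rho_\chi\tau_b)$ has a constant value $(\eta,\tau)$ on a set $\Xi$ of the required size.

For $\chi\in\Xi$, the automorphism $\gamma_\chi\sigma_b$ carries $j_0$ to $j+\chi v$ and $(M,\tau)$ to $(\gamma_\chi M_b,\tau)$. So $\phi$ is given by Claim \ref{cl_two}(c).
\end{proof}

We can now finish the proof. Let $(b_{i\nu})_{1\leq i\leq n,\,1\leq\nu\leq e}$ be a basis of $P_0$. Let $\omega_1,\dots,\omega_e\in k$ be linearly independent over $\F_p$, and let $S$ be their $\F_p$-span. Put
$$a_i=\sum_\nu b_{i\nu}\otimes\omega_\nu\in P_0\otimes k,\qquad z_i=j_0(a_i),\qquad x_i=j(a_i).$$
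The map $\chi\mapsto(\chi(a_1),\dots,\chi(a_n))$ is a bijection from $P_0^\vee$ onto $S^n$.

By Claim \ref{cl_one}(c), there is a non-zero $E_0\leq E_\xi$ with $\dim_k\sum_iz_iE_0\leq\alpha\dim_kE_0$. Choose it of minimal dimension. Consider the following system of linear equations for an unknown $\phi\in\Hom_k(E_0,E_\eta)$:
\begin{equation}\label{eq_sys}
\sum_i(x_i+t_iv)\phi(f_i)=0\quad\mbox{for all }(f_i)_i\in E_0^n\mbox{ with }\sum_iz_if_i=0.
\end{equation}
It has $q\leq L^2$ scalar unknowns, and its coefficients have degree at most $1$ in $t_1,\dots,t_n$. By Claim \ref{cl_three}, it has a non-zero solution for at least $|S|^n/L^2$ values of $\bar t\in S^n$. At these values all $q\times q$ minors vanish. By the Schwartz--Zippel lemma \cite{Sc}, a non-zero polynomial of degree at most $L^2$ has at most $L^2|S|^{n-1}$ zeros in $S^n$. As $|S|=p^e>L^4$, the minors vanish identically. So (\ref{eq_sys}) has a non-zero solution over $k(\bar t)$. Clearing denominators, we get a non-zero $k$-linear map $\phi:E_0\to E_\eta[\bar t]$ satisfying (\ref{eq_sys}).

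Put $Y=\phi(E_0)$, $Y'=\sum_i(x_i+t_iv)Y$ and $E_1=\ker\phi$. By (\ref{eq_sys}), $Y'$ is a quotient of $(\sum_iz_iE_0)/(\sum_iz_iE_1)$. By minimality of $E_0$, we have $\dim_k\sum_iz_iE_1\geq\alpha\dim_kE_1$. Hence
$$\dim_kY'\leq\alpha(\dim_kE_0-\dim_kE_1)=\alpha\dim_kY.$$
Moreover, $1\leq\dim_kY\leq L$, and $v$ is injective on $E_\eta$ by Claim \ref{cl_one}(a). Lemma \ref{expand} now contradicts the choice of $n$ in (\ref{eq_ne}).
\end{proof}

\section{Definable bilinear maps}\label{sec_bil}

We drop the standing assumption on $B$.

\begin{theorem}\label{thm_main}
Let $B:V\times U\to W$ be a bilinear map definable in an $\omega$-categorical theory, with $V$ and $U$ infinite. Then some non-zero element of $V$ or $U$ has an infinite annihilator.
\end{theorem}
\begin{proof}
Suppose that $B$ is almost nonsingular. By Remark \ref{red_p} and Proposition \ref{balanced}, after naming parameters we may assume that $B$ is as in Section \ref{sec_dim} and is balanced. Let $C$ and $h^*$ be as in Proposition \ref{window}. Take a large integer $h_0\geq h^*$, and put $h_j=3^jh_0$ and $r_j=Ch_j^3$.

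Let $X_0=V$. Given $X_j$, Proposition \ref{window} provides $s_j\in X_j^{r_j}$ and a subgroup $X_{j+1}$ on the other side, definable over $s_0,\dots,s_j$, with
$$2^{-2h_j}<\dim X_{j+1}\leq2^{-h_j}.$$
In particular $X_{j+1}$ is infinite, and the construction can continue. We obtain a tower with $c=27$.

For $i>j$, each fibre of the projection $Z_{j,i}\to Z_{j,i-1}$ is contained in $\sigma(X_i)^{2r_i}$ for some automorphism $\sigma$, because $X_i$ is definable over $s_0,\dots,s_{i-1}$. The set $Z_{j,j}$ is a point. So by Proposition \ref{fibres},
$$\dim Z_{j,n}\leq\sum_{i\geq j}4\kappa r_{i+1}2^{-h_i}=108\,\kappa C\sum_{i\geq j}h_i^32^{-h_i}.$$
If $h_0$ is large enough, the right-hand side is less than $\frac12\cdot2^{-2h_j/3}$ for every $j$, and also $\dim X_0>2^{-2h_0/3}$. For $j\geq1$ we have $\dim X_j>2^{-2h_{j-1}}=2^{-2h_j/3}$. Thus $2\dim Z_{j,n}<\dim X_j$ for all $j<n$, and
$$\dim(X_j^{r_j-1}\times Z_{j,n}^2)<r_j\dim X_j=\dim X_j^{r_j}.$$
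So the tower is thin, contradicting Proposition \ref{no_tower}.
\end{proof}

\begin{theorem}\label{thm_chain}
A bilinear map definable in an $\omega$-categorical theory is virtually almost trivial if and only if it satisfies the chain condition.
\end{theorem}
\begin{proof}
Suppose $B:V\times U\to W$ is virtually almost trivial. Then $U^*$ has finite index, and elements of the same coset of $U^*$ have commensurable annihilators. So annihilators of finite subsets of $U$ fall into finitely many commensurability classes. The same holds for $V$, and the chain condition follows.

Conversely, suppose that $B$ satisfies the chain condition and is not virtually almost trivial. By \emph{reducing $U$} we mean replacing $B$ with the induced map
$$V_0\times U/U^*\to W/W_0,$$
where $V_0$ and $W_0$ are given by Lemma \ref{neumann}. Reducing $V$ is defined symmetrically. Dividing $W$ by a finite subgroup changes annihilators of finite sets only up to finite index. So these operations preserve the chain condition, and so does restriction to definable subgroups. We modify $B$ in three steps, keeping the same notation.

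First, reduce $V$. As $V^*$ had infinite index, $V$ is still infinite, and now $xU$ is infinite for every non-zero $x\in V$.

Second, use the chain condition to replace $V$ by an infinite annihilator of a finite subset of $U$ which is minimal up to finite index. Now the annihilator of each $u\in U$ is finite or has finite index in $V$. We still have $V^*=0$, so $U^*$ has infinite index by Lemma \ref{neumann}. Reduce $U$. Then $U$ and $V$ are infinite, and every non-zero $u\in U$ has a finite annihilator.

Third, replace $U$ by an infinite annihilator of a finite subset of $V$ which is minimal up to finite index. Now the annihilator of each $x\in V$ is finite or has finite index in $U$. We have $U^*=0$, so $V^*$ has infinite index. Reduce $V$. Then $U$ and $V$ are infinite, and all non-zero elements on both sides have finite annihilators. This contradicts Theorem \ref{thm_main}.
\end{proof}

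\section{Definable groups and rings}\label{sec_gps}

A group is \emph{finite-by-abelian-by-finite} if it has a subgroup of finite index with finite commutator subgroup. A ring is \emph{finite-by-null-by-finite} if it has an ideal $I$ of finite index such that the ideal $I^2$ is finite. Rings are associative, but need not be commutative or unital. We say that a group $G$ satisfies the \emph{chain condition on centralisers} if there are no finite subsets $F_0\subseteq F_1\subseteq\dots$ of $G$ such that $[C_G(F_i):C_G(F_{i+1})]$ is infinite for all $i$. Two examples are worth keeping in mind.

\begin{example}\label{examp}
Let $p$ be an odd prime.\\
(1) The Heisenberg group of a nondegenerate alternating form on an infinite vector space over $\F_p$ is $\omega$-categorical and supersimple. It is finite-by-abelian, but not abelian-by-finite (see \cite[Section 1]{MT}).\\
(2) The countable existentially closed group of class $2$ and exponent $p$ is $\omega$-categorical, and it is NSOP$_1$ by \cite{DMRS}. It does not satisfy the chain condition on centralisers (see \cite[Section 1]{MT}).
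\end{example}

We write $\gamma_i(H)$ for the terms of the lower central series of $H$, starting with $\gamma_1(H)=H$.

\begin{lemma}\label{nilp}
Let $G$ be a definable group which is nilpotent-by-finite but not finite-by-abelian-by-finite. Then there are a definable subgroup $H$ of finite index and $c\geq2$ such that $\gamma_{c+1}(H)$ is finite and the commutator map
$$\gamma_{c-1}(H)/\gamma_c(H)\times H/\gamma_2(H)\to\gamma_c(H)/\gamma_{c+1}(H)$$
is not virtually almost trivial.
\end{lemma}
\begin{proof}
Name parameters for $G$. Its Fitting subgroup is nilpotent, of finite index, and $\emptyset$-definable. Hence the smallest $\emptyset$-definable subgroup $H$ of finite index is nilpotent. By assumption $\gamma_2(H)$ is infinite. Let $c\geq 2$ be maximal with $\gamma_c(H)$ infinite, and write the map in the statement as $V\times U\to W$. Then $W=VU$ is infinite.

Suppose the map is virtually almost trivial. Then $U^*$ is $\emptyset$-definable and has finite index, so $U^*=U$ by the choice of $H$. By Lemma \ref{neumann}, $V_0U$ is finite for some $V_0\leq V$ of finite index. Modulo $V_0$, the group $V$ is generated by finitely many commutators $[g_1,\dots,g_{c-1}]$. Let $F\subseteq U$ be the finite set of images of all their entries. By the Jacobi identity in the graded Lie ring of $H$, for every $u\in U$ the bracket $[[g_1,\dots,g_{c-1}],u]$ is a sum of terms $\pm[x,g_i]$ with $x\in V$. Hence $W=V_0U+VF$. As $F\subseteq U^*$, this is finite, a contradiction.
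\end{proof}

\begin{theorem}\label{thm_gps}
Let $G$ be a group definable in an $\omega$-categorical theory $T$. Assume that $T$ does not have the strict order property, or merely that $G$ is nilpotent-by-finite. Then $G$ is finite-by-abelian-by-finite if and only if it satisfies the chain condition on centralisers.
\end{theorem}
\begin{proof}
Suppose $H\leq G$ has finite index and finite commutator subgroup. Then $C_G(h)$ has finite index for every $h\in H$. As $C_G(g)\cap C_G(h)=C_G(gh)\cap C_G(h)$, the commensurability class of $C_G(g)$ depends only on the coset $gH$. The chain condition follows.

Now suppose that $G$ is not finite-by-abelian-by-finite. By Fact \ref{fact_mac} it is nilpotent-by-finite, so we can take $H$ and $c$ as in Lemma \ref{nilp}. By Theorem \ref{thm_chain}, the commutator map has an infinite chain of annihilators with infinite indices. For finite $F\subseteq H$, the preimage in $\gamma_{c-1}(H)$ of the annihilator of $F$ contains $C_G(F)\cap\gamma_{c-1}(H)$ as a subgroup of finite index, because $\gamma_{c+1}(H)$ is finite. Likewise, for finite $F\subseteq\gamma_{c-1}(H)$, the preimage in $H$ of its annihilator contains $C_G(F)\cap H$ with finite index. In either case we obtain an infinite chain of centralisers in $G$ with infinite indices.
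\end{proof}

The first half of the next proof is the chain condition of Chernikov, Kaplan and Simon \cite{CKS}, in the special case that we need.

\begin{lemma}\label{ntp}
Suppose that $T$ is NTP$_2$ and does not have the strict order property. Then every definable bilinear map $V\times U\to W$ satisfies the chain condition.
\end{lemma}
\begin{proof}
Let $F\subseteq U$ be finite, and let $\{u_1,\dots,u_q\}\subseteq F$ be a minimal subset whose annihilator is commensurable with $F^\perp$. By minimality, for each $i$ there are elements $x_{i\nu}\in\bigcap_{i'\neq i}u_{i'}^\perp$, for $\nu<\omega$, such that the products $x_{i\nu}u_i$ are pairwise distinct. Consider the array of formulas $xu_i=x_{i\nu}u_i$ in the variable $x$. Each row is pairwise inconsistent, and each path $(\nu_i)_i$ is realised by $\sum_ix_{i\nu_i}$. By NTP$_2$ and compactness, $q$ is bounded by some $q_0$ independent of $F$.

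So the annihilator of every finite set is commensurable with the annihilator of a $q_0$-tuple. The relation `$\bar u^\perp\cap\bar w^\perp$ has finite index in $\bar u^\perp$' is a preorder on $U^{q_0}$. It is invariant over finitely many parameters, hence definable. Without the strict order property it has no infinite strict chain. The argument for subsets of $V$ is the same.
\end{proof}

\begin{theorem}\label{thm_simple}
Let $T$ be an $\omega$-categorical theory which is simple, or more generally is NTP$_2$ and does not have the strict order property. Then:\\
(1) Every bilinear map definable in $T$ is virtually almost trivial.\\
(2) Every group definable in $T$ is finite-by-abelian-by-finite.\\
(3) Every ring definable in $T$ is finite-by-null-by-finite.
\end{theorem}
\begin{proof}
(1) follows from Lemma \ref{ntp} and Theorem \ref{thm_chain}. (2) follows from (1), Fact \ref{fact_mac} and Lemma \ref{nilp}.

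For (3), let $R$ be a definable ring, and let $I$ be the set of $x\in R$ such that $xR$ and $Rx$ are finite. This is a definable ideal. By (1) and Lemma \ref{neumann} it has finite index, and there is an additive subgroup $I_0\leq I$ of finite index with $I_0I$ finite. If $x_1,\dots,x_q$ represent the cosets of $I_0$ in $I$, then $I^2=I_0I+\sum_ix_iI$ is finite.
\end{proof}

\begin{corollary}
Every $\omega$-categorical stable group is abelian-by-finite, and every $\omega$-categorical stable ring is null-by-finite.
\end{corollary}
\begin{proof}
Let $H$ be a subgroup of finite index with finite commutator subgroup. Centralisers of elements of $H$ have finite index. By stability $C_G(H)$ is the intersection of finitely many of them, so the centre of $H$ has finite index in $G$. For a ring, apply the same argument to the left and right annihilators of the elements of $I$. It shows that the two-sided annihilator of $I$ in $I$, which is a null ideal, has finite index.
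\end{proof}

NSOP$_1$ theories do not have the strict order property. So Theorems \ref{thm_gps} and \ref{thm_simple} give:

\begin{corollary}
Let $G$ be a group definable in an $\omega$-categorical NSOP$_1$ theory $T$. Then exactly one of the following holds:\\
(1) $G$ is finite-by-abelian-by-finite.\\
(2) $G$ has an infinite descending chain of centralisers of finite sets, each of infinite index in the previous one.

In the second case $T$ has TP$_2$.
\end{corollary}

\begin{remark}
Example \ref{examp}(1) shows that the finite bottom layer in Theorem \ref{thm_simple}(2) is needed. Example \ref{examp}(2) shows that simplicity cannot be replaced by NSOP$_1$. Multiplication in an algebraically closed field shows that, in Theorem \ref{thm_main}, $\omega$-categoricity cannot be replaced by uncountable categoricity.
\end{remark}

Two problems remain which our argument does not settle. In both, what is missing is a chain condition. The second is equivalent to the conjecture of Macpherson and Tent \cite{MT} that $\omega$-categorical pseudofinite groups are finite-by-abelian-by-finite. This equivalence follows from Theorem \ref{thm_gps}, since $\omega$-categorical pseudofinite structures do not have the strict order property.

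\begin{question}
Is every bilinear map definable in an $\omega$-categorical NTP$_2$ theory virtually almost trivial, even when the theory has the strict order property?
\end{question}

\begin{question}
Does every $\omega$-categorical pseudofinite group satisfy the chain condition on centralisers?
\end{question}

\end{document}
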